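\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uv}{\mathbf{u}}

\begin{document}

\title{Branched transport geometry of fast fluctuations in diffusive systems with superlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of changing a density profile in a short time $h$, for diffusive systems with mobility $\rho^p$ and diffusivity $\rho^q$ in $d$ dimensions. For $1<p<q+1+1/d$, the hydrodynamic action is of order $h^{1-\gamma}$ with an explicit $\gamma\in(1,2)$. After rescaling, it $\Gamma$-converges to a branched transport cost: mass moves only in point-like droplets, and a droplet of mass $M$ and velocity $v$ costs $\kappa M^\alpha|v|^\gamma$ per unit time, with an explicit $\alpha<1$. This covers the zero-range action of the porous medium equation for every exponent and dimension. The one-dimensional Kipnis--Marchioro--Presutti model is a critical case. Its minimal action is asymptotic to $2\log(1/h)$ times the length of the set through which energy must flow.
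\end{abstract}

\section{Introduction}

On large scales, the density of a diffusive particle system obeys a deterministic equation. Departures from this equation are exponentially unlikely, and their probabilities are described by the action of macroscopic fluctuation theory~\cite{mft}. Jack and Zimmer~\cite{jz} gave this action a geometrical meaning. The mobility $m$ defines a modified Wasserstein distance $d_m$, and the hydrodynamic equation is steepest descent of the free energy $F$, in the spirit of~\cite{jko}. A system of size $N$ then passes from $\rho_0$ to $\rho_1$ in a short time $h$ with probability of order $\exp(-NJ_h/2)$, where
\begin{equation}
J_h(\rho_0,\rho_1)\approx\frac{d_m(\rho_0,\rho_1)^2}{2h}+F[\rho_1]-F[\rho_0].
\label{eq:jz}
\end{equation}
They proposed this picture for general mobilities. One of their examples is the Kipnis--Marchioro--Presutti (KMP) model, for which $m=\rho^2$.

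For independent particles, (\ref{eq:jz}) is now a theorem in the sense of $\Gamma$-convergence~\cite{adpz,dlr,emr}. For concave $m$, the distance $d_m$ was constructed in~\cite{dns}, and the corresponding short-time limit is known when $F$ is geodesically convex~\cite{clss,mtv}. For superlinear mobilities the picture breaks down, because concentrated mass is arbitrarily cheap to move and $d_m$ vanishes identically~\cite[Appendix A]{gjl}. For the porous medium equation, Gess and Heydecker~\cite{gh} proved a large deviation principle and an energy--dissipation identity, and they point out that no global geometry accompanies these results. To our knowledge, no replacement for (\ref{eq:jz}) has been identified.

Our purpose is to identify this replacement and to prove that it is correct. Concentrating the mass raises the mobility, but it also creates gradients that must be sustained against diffusion. The balance between these effects selects a droplet size. We show that the short-time action converges to a cost for moving droplets, which is concave in their masses and defines a distance of branched transport type (Theorem~\ref{thm:main}). For the one-dimensional KMP model, we find a logarithmic law with an explicit coefficient, which is again a distance (Theorem~\ref{thm:kmp}).

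Some ingredients of this picture are known in other settings. Branched transport was introduced in~\cite{xia,msm}, and our limit is a version of the dynamical functional of Brasco, Buttazzo and Santambrogio~\cite{bbs}, with a higher power of the speed. Concave costs have been derived from static gradient energies in~\cite{os,mp}, and from the Ginzburg--Landau functional in~\cite{cgos}. For the KMP model, Meerson and collaborators found fast solitary pulses with logarithmic cost, by solving the saddle point equations for particular observables~\cite{ms,zm,bsm,sms}. Our upper bound for that model uses their pulse. What we add is the limit for arbitrary pairs of smooth positive profiles, with a matching lower bound over all paths. The proofs also use the blow-up method~\cite{fm}, concentration-compactness~\cite{lions}, and $L^1$ contraction at fixed control~\cite{kruzhkov,fg}.

Section~\ref{sec:models} defines the models and their action. Section~\ref{sec:geom} introduces the limiting geometry, states the main theorem and proves its lower bound. Section~\ref{sec:kmp} treats the KMP model, and Section~\ref{sec:conc} discusses consequences and open questions. The two appendices prove the upper bound of the main theorem.

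\section{Model systems}
\label{sec:models}

\subsection{Diffusive systems with power-law mobility}

We consider densities of total mass one on the unit torus $\TT^d$, and we set the temperature and the diffusion constant to one. For $p>1$ and $q\ge0$, take
\[
m(\rho)=\rho^p,\qquad F[\rho]=\int f(\rho),\qquad f''(\rho)=\rho^{q-p},\quad f(1)=f'(1)=0 .
\]
Then $F\ge0$, and the hydrodynamic equation is $\partial_t\rho=\nabla^2\Pi(\rho)$ with $\Pi(\rho)=\rho^{q+1}/(q+1)$.

The KMP model~\cite{kmp,bgl} has $(p,q)=(2,0)$. The rescaled zero-range process of~\cite{gh}, whose hydrodynamic limit is the porous medium equation, has $q=p-1$, up to constant factors that can be absorbed in the units of time and action.

\subsection{Large deviation functional}

A \emph{path} is a pair $(\rho,j)$ with $\rho>0$ and $\partial_t\rho+\nabla\cdot j=0$. We require $\rho$ to be continuous, and both fields to be smooth on each of finitely many consecutive closed time intervals. We also use paths on parts of space, with no boundary conditions. The action of a path on $[0,h]\times\TT^d$ is
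\begin{equation}
\cS_h=\frac12\int_0^h\!\!\int\frac{|j+\nabla\Pi(\rho)|^2}{\rho^p}
=\cE_h+F[\rho(h)]-F[\rho(0)],
\label{eq:action}
\end{equation}
where expanding the square gives
\[
\cE_h=\frac12\int_0^h\!\!\int\left(\rho^{-p}|j|^2+\rho^{2q-p}|\nabla\rho|^2\right).
\]
Minimising (\ref{eq:action}) over $j$ at fixed $\rho$ gives the action of~\cite{jz}. We define $J_h(\rho_0,\rho_1)$ as the infimum of $\cS_h$ over paths from $\rho_0$ to $\rho_1$.

Our theorems concern these functionals, so the hydrodynamic limit is taken before $h\to0$. For the zero-range process, the large deviation principle is proved in~\cite{gh}, and its rate function is the lower semicontinuous envelope of the action on regular positive paths~\cite{fg,gh}.

\section{Branched transport geometry}
\label{sec:geom}

In this section and in the appendices we assume
\begin{equation}
q\ge0,\qquad 1<p<q+1+\frac1d .
\label{eq:sub}
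\end{equation}
The exponents of the limiting geometry are
\begin{equation}
\alpha=1-\frac{p-1}{1+dq}\in\Big(1-\frac1d,1\Big),\qquad \gamma=2-d(1-\alpha)\in(1,2).
\label{eq:exponents}
\end{equation}
We also use the abbreviations
\[
s=q+1-\frac p2,\quad a=d(p-1),\quad b=2+d(2s-1),\quad
\gamma'=\frac{\gamma}{\gamma-1},\quad \nu=\frac{\gamma-\alpha}{\gamma-1}.
\]
Condition (\ref{eq:sub}) implies $0<a<b$, $2s>(p-2)_+$, $\gamma'>2$ and $\nu>1$. Constants $C,c>0$ may change from line to line.

\subsection{Scaling and droplets}
\label{sec:scaling}

Rescale time so that paths run over $[0,1]$, and multiply $j$ by $h$. Throughout, $\eps=h^{1/(1+dq)}$, so that $h=\eps^{(a+b)/2}$. The rescaled action is $\cA_h=h^{\gamma-1}\cS_h=\iint g_\eps$, and $h^{\gamma-1}\cE_h=\iint e_\eps$, where
\[
g_\eps=\frac{|j+h\nabla\Pi(\rho)|^2}{2\eps^a\rho^p},\qquad
e_\eps=\frac{|j|^2}{2\eps^a\rho^p}+\frac{\eps^b}{2s^2}|\nabla\rho^s|^2 .
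\]
We call $\iint e_\eps$ the \emph{energy} of the path. For $M,\ell,\tau>0$, consider the substitution
\begin{equation}
\rho\to\frac{M}{\ell^d}\,\rho\Big(\frac t\tau,\frac x\ell\Big),\qquad
j\to\frac{M}{\ell^{d-1}\tau}\,j\Big(\frac t\tau,\frac x\ell\Big),\qquad
h\to\frac{h\,\ell^{2+dq}}{M^q\tau}.
\label{eq:scale}
\end{equation}
It maps paths to paths, and multiplies both $\iint g_\eps$ and $\iint e_\eps$ by $M^\alpha\ell^\gamma\tau^{1-\gamma}$. If $M=1$ and $\ell=\tau$, it multiplies each of $\eps$, $\iint e_\eps$ and $\iint j$ by $\ell$.

To construct a moving droplet, choose $\sigma>0$ with $2s\sigma>1$ and $(p-2)\sigma<1$. Let $\psi$ be the probability density proportional to $(1-|x|^2)_+^\sigma$. Then $\int_{\psi>0}\psi^{2-p}$ and $\int|\nabla\psi^s|^2$ are finite. The \emph{standard droplet} of mass $M$ and radius $r$ is $\psi_{M,r}(x)=Mr^{-d}\psi(x/r)$. Fix a smooth convex function $\phi$ with $\phi(z)=1$ for $z\le1/2$ and $\phi(z)=z$ for $z\ge2$. For $\delta>0$, the fields
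\begin{equation}
\rho=\delta\,\phi\big(\psi_{M,r}(x-vt)/\delta\big),\qquad j=v(\rho-\delta)
\label{eq:rigid}
\end{equation}
form a path. We have $0\le\phi'\le1$, and $z\le\phi(z)\le4z$ for $z\ge1/2$. Hence, uniformly in $\delta$,
\begin{equation}
\int e_\eps\,\dd x\le C\left(\eps^{-a}|v|^2M^{2-p}r^a+\eps^bM^{2s}r^{-b}\right).
\label{eq:rigidcost}
\end{equation}
The two terms balance at $r=\eps(M^q/|v|)^{1/(1+dq)}$, where each equals $M^\alpha|v|^\gamma$.

A droplet may lower its cost by changing shape as it moves, so we define the prefactor variationally. Let $Q_*=[-4,4]^d$, and let $\uv$ be the first coordinate vector. A \emph{droplet sequence} consists of parameters $\eps_n\to0$ and paths $(\rho_n,j_n)$ on $[0,1]\times Q_*$ such that $\rho_n(t)\to\delta_{t\uv}$ weakly on $Q_*$, uniformly in $t$. Writing $e_n$ for their energy densities, set
\begin{equation}
\kappa=\inf\Big\{\liminf_{n\to\infty}\iint e_n\;:\;\text{droplet sequences}\Big\}.
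\label{eq:kappa}
\end{equation}
This constant depends only on $d,p,q$. It is finite by (\ref{eq:rigidcost}).

\subsection{Path costs and distance}

Let $\mu=(\mu_t)_{0\le t\le1}$ be a weakly continuous curve of measures that solves $\partial_t\mu+\nabla\cdot(v\mu)=0$. Define
\begin{equation}
\cB[\mu,v]=\int_0^1\!\!\int\mu_t(\{x\})^{\alpha-1}|v_t(x)|^\gamma\,\mu_t(\dd x)\,\dd t,
\qquad \cB[\mu]=\inf_v\cB[\mu,v],
\label{eq:B}
\end{equation}
with the convention $\infty\cdot0=0$. This cost is finite only if all moving mass sits in atoms. In that case it equals $\int\sum_iM_i^\alpha|v_i|^\gamma\,\dd t$, where the $i$th atom has mass $M_i$ and velocity $v_i$. Mass at rest costs nothing and may be diffuse. Since $\alpha<1$, droplets gain by merging for the common part of their journeys.

For probability measures on $\TT^d$, let $B(\mu_0,\mu_1)$ be the infimum of $\cB$ over curves with these end points. A dyadic tree, as in~\cite{xia}, shows that $B$ is finite. Given a probability measure $\mu$, let $\mu^{(k)}$ place the mass of each dyadic cube of side $2^{-k}$ at its centre. Straight motion takes $\mu^{(k)}$ to $\mu^{(k+1)}$ in time $2^{-k}$, at bounded speed. By concavity, the cubes of side $2^{-k}$ satisfy
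\begin{equation}
2^{-k}\sum_Q\mu(Q)^\alpha\le2^{-k+kd(1-\alpha)}=2^{-k(\gamma-1)} .
\label{eq:tree}
\end{equation}
Summing over $k\ge K$ joins $\mu^{(K)}$ to $\mu$ in time $2^{1-K}$, at cost at most $C2^{-K(\gamma-1)}$. The case $K=0$ proves finiteness.

The function $B^{1/\gamma}$ is a distance. Symmetry follows by time reversal. The triangle inequality follows by concatenation, since
\[
\inf_{0<\tau<1}\big[\tau^{1-\gamma}B_1+(1-\tau)^{1-\gamma}B_2\big]=\big(B_1^{1/\gamma}+B_2^{1/\gamma}\big)^\gamma .
\]
Finally, $M^\alpha\ge M$ for $M\le1$, so $B^{1/\gamma}$ dominates the Wasserstein distance of order $\gamma$.

\subsection{Relation to diffusive systems: the short-time limit}

We write $\rho_h\to\mu$ if $\rho_h(t)\to\mu_t$ weakly, uniformly in the rescaled time $t\in[0,1]$.

\begin{theorem}
\label{thm:main}
Assume (\ref{eq:sub}), and let $\rho_0$ be a smooth positive probability density on $\TT^d$. Then $0<\kappa<\infty$, and the following statements hold as $h\to0$.
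\begin{enumerate}
\item[(a)] Any sequence of paths from $\rho_0$ with bounded $h^{\gamma-1}\cS_h$ has a convergent subsequence. If paths from $\rho_0$ satisfy $\rho_h\to\mu$, then $\liminf h^{\gamma-1}\cS_h\ge\kappa\cB[\mu]$.
\item[(b)] If $\mu_0=\rho_0$ and $\cB[\mu]<\infty$, there are paths from $\rho_0$ with $\rho_h\to\mu$ and $h^{\gamma-1}\cS_h\to\kappa\cB[\mu]$. If $\mu_1$ has a density, we can also arrange that $\rho_h(1)\to\mu_1$ in $L^1$.
\item[(c)] For every probability measure $\mu_1$ and all smooth positive probability densities $\rho_1^h$ converging weakly to $\mu_1$,
\[
\liminf_{h\to0}h^{\gamma-1}J_h(\rho_0,\rho_1^h)\ge\kappa B(\rho_0,\mu_1).
\]
For a suitable choice of $\rho_1^h$, the limit exists and equality holds. This choice converges in $L^1$ whenever $\mu_1$ has a density.
\end{enumerate}
\end{theorem}

Thus (\ref{eq:jz}) is replaced by $J_h\approx\kappa h^{1-\gamma}B$, in the sense of $\Gamma$-convergence. For the porous medium equation, (\ref{eq:sub}) holds for all $p>1$ and all $d$, and the action is of order $h^{-1/(1+d(p-1))}$. For example, $d=1$ and $p=2$ give the order $h^{-1/2}$ and the cost $\sum_iM_i^{1/2}|v_i|^{3/2}$ per unit time.

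Part (c) follows from (a) and (b) by a diagonal argument. We prove (a) below. Part (b) requires two further steps. Appendix~\ref{app:opt} shows that droplets attaining $\kappa$ exist at all small scales and have size of order $\eps$. Appendix~\ref{app:path} condenses $\rho_0$ into such droplets and assembles them into a path.

\subsection{The lower bound}

The basic estimate says that a region with little mass cannot carry a current cheaply.

\begin{lemma}
\label{lem:gn}
Fix a time and a cube $Q$ of side $\ell$, and let $M=\int_Q\rho$. For every $\lambda\ge0$,
\begin{equation}
\int_Q\left(\lambda|j|-\tfrac12e_\eps\right)\le C\lambda^{\gamma'}M^\nu+C\lambda^2M^p(\eps/\ell)^a .
\label{eq:dual}
\end{equation}
If $0\le d(\beta-1)<b$, $M\le2$ and $\eps\le\ell$, then
\begin{equation}
\eps^{d(\beta-1)}\int_Q\rho^\beta\le CM^c\Big(1+\int_Qe_\eps\Big).
\label{eq:moment}
\end{equation}
The constants depend only on the exponents.
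\end{lemma}

\begin{proof}
Put $\theta=d(\beta-1)/b\in[0,1)$. Then $2s\theta<\beta$, because both sides are affine in $\theta$ and the inequality holds at $\theta=0$ and $\theta=1$. The Gagliardo--Nirenberg inequality~\cite{nirenberg} for $\rho^s$ reads
\[
\int_Q\rho^\beta\le CM^{\beta-2s\theta}\Big(\int_Q|\nabla\rho^s|^2\Big)^\theta+CM^\beta\ell^{-d(\beta-1)} .
\]
(Lebesgue exponents below one are reached from the usual range by H\"older's inequality.) This gives (\ref{eq:moment}).

For (\ref{eq:dual}), use $\lambda|j|-|j|^2/(4\eps^a\rho^p)\le\lambda^2\eps^a\rho^p$ and take $\beta=p$. Young's inequality with exponents $b/a$ and $b/(b-a)$ absorbs the gradient term. The resulting powers of $\lambda$ and $M$ are $2b/(b-a)=\gamma'$ and $(pb-2sa)/(b-a)=\nu$.
\end{proof}

For a droplet sequence, testing the continuity equation with a fixed function that separates $0$ from $\uv$ gives $\liminf\iint|j_n|\ge c$. Hence (\ref{eq:dual}) implies $c\lambda\le\kappa/2+C\lambda^{\gamma'}$. Taking $\lambda$ small proves $\kappa>0$.

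\begin{proposition}
\label{prop:lower}
Let $\eps_n\to0$, and let $(\rho_n,j_n)$ be paths over $[0,1]$ with bounded mass and energy. Suppose that they are defined on $X=\TT^d$, or on cubes that exhaust $X=\RR^d$. Along a subsequence, and against compactly supported continuous functions,
\[
\rho_n(t)\to\mu_t\ \text{ uniformly in }t,\qquad j_n\to v\mu_t\,\dd t,\qquad e_n\to\mathfrak e .
\]
The pair $(\mu,v)$ solves the continuity equation, the mass of $\mu_t$ is constant, and $\mathfrak e([0,1]\times X)\ge\kappa\cB[\mu,v]$.
\end{proposition}

\begin{proof}
\emph{Compactness.} For a time interval $I$, apply (\ref{eq:dual}) to the whole spatial domain with $\lambda=|I|^{-1/\gamma'}$. This gives $\int_I\int|j_n|\le C|I|^{1/\gamma'}$. The continuity equation and the Arzel\`a--Ascoli theorem yield limits $\mu$, $j$ and $\mathfrak e$. The limiting continuity equation conserves mass, because $j$ is a finite measure.

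\emph{Only atoms move.} Let $\xi(t,x)$ be a continuous vector field with compact support. Take a cubic grid whose faces are null for $\mu_t\,\dd t$, and let $Q(x)$ be the cube containing $x$. Sum (\ref{eq:dual}) over the grid with $\lambda=\sup_Q|\xi(t,\cdot)|$, integrate in time, and let $n\to\infty$. We obtain
\[
\int\xi\cdot\dd j\le C+C\iint\sup_{Q(x)}|\xi(t,\cdot)|^{\gamma'}\,\mu_t(Q(x))^{\nu-1}\,\mu_t(\dd x)\,\dd t .
\]
As the mesh tends to zero, the last integral tends to $\int|\xi|^{\gamma'}\dd\pi$, where $\pi=\mu_t(\{x\})^{\nu-1}\mu_t(\dd x)\,\dd t$. By duality, $j=w\pi$ with $w\in L^\gamma(\pi)$. Thus $j=v\mu_t\,\dd t$ with $v=w\,\mu_t(\{x\})^{\nu-1}$, and $\cB[\mu,v]=\int|w|^\gamma\dd\pi<\infty$.

\emph{The sharp constant.} In particular, $\iint|v|^\gamma\,\dd\mu_t\,\dd t<\infty$. By the superposition principle~\cite[Theorem 8.2.1]{ags}, the $\mu_t$ are the time marginals of a measure $P$ on absolutely continuous curves $\omega$ with $\dot\omega=v_t(\omega)$ almost everywhere. For almost every $t_0$, the function $t\mapsto\mathfrak e([0,t]\times X)$ is differentiable at $t_0$, and $P$-almost every curve has derivative $v_{t_0}(\omega(t_0))$ there.

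Fix such a $t_0$, and an atom $x_0$ of $\mu_{t_0}$ with mass $M$ and velocity $v\ne0$. Let $R$ be an orthogonal map with $R\uv=v/|v|$. Use (\ref{eq:scale}) to map
\[
Z_\tau=[t_0,t_0+\tau]\times\big(x_0+\tau|v|RQ_*\big)
\]
to $[0,1]\times Q_*$, dividing masses by $M$. As $\tau\to0$, the curves through $(t_0,x_0)$ converge uniformly to $t\uv$. All other curves leave every bounded set. By dominated convergence, the rescaled measures converge locally to $\delta_{t\uv}$, uniformly in $t$. The rescaled paths $(\rho_n,j_n)$ therefore form a droplet sequence if $n\to\infty$ fast enough as $\tau\to0$. Since $Z_\tau$ is compact, (\ref{eq:kappa}) gives
\[
\liminf_{\tau\to0}\tau^{-1}\mathfrak e(Z_\tau)\ge\kappa M^\alpha|v|^\gamma .
\]
For finitely many atoms, the sets $Z_\tau$ are eventually disjoint. The derivative of $\mathfrak e([0,t]\times X)$ at $t_0$ is thus at least $\kappa\sum_iM_i^\alpha|v_i|^\gamma$. Integrating over $t_0$ completes the proof.
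\end{proof}

By (\ref{eq:action}), $\cA_h\ge\iint e_\eps-h^{\gamma-1}F[\rho_0]$, and the last term tends to zero. Proposition~\ref{prop:lower} therefore proves Theorem~\ref{thm:main}(a).

\section{A critical system: the KMP model}
\label{sec:kmp}

For $(p,q,d)=(2,0,1)$, condition (\ref{eq:sub}) just fails, and (\ref{eq:exponents}) gives $\alpha=0$ and $\gamma=1$. This suggests a cost that depends on the distance travelled and not on the mass transported. For two profiles on the circle, define
\[
Y_0(x)=\int_0^x(\rho_0-\rho_1),\qquad
\cL(\rho_0,\rho_1)=\min_{c\in\RR}\big|\{x:Y_0(x)\ne c\}\big| .
\]
The minimum exists because the level sets are disjoint. The time-integrated current of any path from $\rho_0$ to $\rho_1$ has the form $Y_0-c$. So $\cL$ is the least possible length of the set crossed by a net current. Since these currents add under concatenation, $\cL$ is a distance.

\begin{theorem}
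\label{thm:kmp}
For the KMP action on the circle, and smooth positive probability densities $\rho_0,\rho_1$,
\[
\lim_{h\to0}\frac{J_h(\rho_0,\rho_1)}{\log(1/h)}=2\cL(\rho_0,\rho_1).
\]
\end{theorem}

The weight $\exp(-NJ_h/2)$ is therefore $h^{N(\cL+o(1))}$. By (\ref{eq:action}), it suffices to prove the theorem for $\cE_h=\frac12\iint(j^2+\rho_x^2)/\rho^2$. In this section, time runs over $[0,h]$.

\subsection{Lower bound}

For any path, let $y(t,x)=\int_0^tj\,\dd t'$, so that $y_t=j$ and $y_x=\rho_0-\rho$. Fix $\delta>0$ and a smooth $\Theta:\RR\to[-1,1]$ with $\Theta(0)=-1$ and $\Theta(y)=1$ for $|y|\ge\delta$. Define
\[
\Phi(\rho)=\begin{cases}\log\rho+1-h\rho,&\rho\le1/h,\\ \log(1/h),&\rho\ge1/h.\end{cases}
\]
Then $0\le\Phi'\le1/\rho$, $|\Phi''|\le1/\rho^2$, and $\Phi-\rho\Phi'=\log(1/h)-\log_+(1/(h\rho))$. The continuity equation gives
\[
\frac{\dd}{\dd t}\int\Theta(y)\Phi(\rho)
=\int\Big[\Theta'(y)\,j\,(\Phi-\rho\Phi'+\rho_0\Phi')+\Theta(y)\,j\,\Phi''\rho_x\Big].
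\]
Since $\Theta'(y)j=\partial_t\Theta(y)$, integration in time yields
\begin{align*}
\log(1/h)\int\big[1+\Theta(y(h,x))\big]\dd x
={}&\Big[\int\Theta(y)\Phi(\rho)\Big]_0^h-\iint\Theta(y)\,j\,\Phi''\rho_x\\
&+\iint\Theta'(y)\,j\Big(\log_+\frac1{h\rho}-\rho_0\Phi'\Big).
\end{align*}

The first term on the right is bounded, because the end points are fixed. The second is at most $\iint|j\rho_x|/\rho^2\le\cE_h$. For the third, note that $\rho^2\log_+^2(1/(h\rho))\le\rho/h$ and $\iint\rho/h=1$. The Cauchy--Schwarz inequality then bounds it by $C_\delta\sqrt{\cE_h}$. Hence
\[
2\log(1/h)\,\inf_c\big|\{|Y_0-c|\ge\delta\}\big|\le\cE_h+C_\delta\big(1+\sqrt{\cE_h}\big).
\]
As $\delta\to0$, the infimum tends to $\cL$, as one sees by extracting a convergent sequence of almost minimising values of $c$. Letting $h\to0$ and then $\delta\to0$ proves the lower bound.

\subsection{Upper bound}

Choose $Y=Y_0-c$ with $|\{Y\ne0\}|=\cL$, such that $Y$ and $Y'$ have a common zero. If $\cL<1$, any accumulation point of the zeros of $Y$ will do. If $\cL=1$, take $c=\min Y_0$. Cut the circle at this common zero and identify it with $[0,1]$.

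Put $v=4/h$. Multiply $\operatorname{sech}z$ by a cut-off that falls from one to zero on $v-1\le|z|\le v$, and normalise. This gives a smooth probability density $k$ on $[-v,v]$ with $k\le Ce^{-|z|}$ and $|k'|\le k+Ce^{-v}$. Let $G$ be its distribution function, and set
\[
z=v^2(t-h/2)-v\int_0^x\operatorname{sgn}Y,\qquad y(t,x)=Y(x)G(z).
\]
Then $y(0,\cdot)=0$ and $y(h,\cdot)=Y$. The fields $\rho=\rho_0-y_x$ and $j=y_t$ connect $\rho_0$ to $\rho_1$, and
\[
\rho=(1-G)\rho_0+G\rho_1+\varrho,\qquad |j|=v\varrho,\qquad\text{where }\varrho=v|Y|k(z).
\]
Here $\varrho$ describes pulses of speed $v$ that carry mass $|Y(x)|$ as they pass $x$.

Differentiation gives $|\rho_x|\le v\varrho+Cvk(z)+C$ almost everywhere. Also, $\rho-\varrho$ is bounded below by a positive constant. At each $x$ we have $\dd z=v^2\dd t$, so $\int v^2k^2\,\dd t\le C$ and
\[
\int_0^h\frac{v^2\varrho^2}{\rho^2}\,\dd t
\le\mathbf 1_{Y(x)\ne0}\int\min\big(1,Cve^{-|z|}\big)^2\dd z
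\le\mathbf 1_{Y(x)\ne0}\,(2\log v+C).
\]
It follows that $\cE_h\le2\cL\log v+O(\sqrt{\log v})$.

The function $y$ is smooth in $t$ and $C^{1,1}$ on the circle, since $y=y_x=0$ at the cut. To obtain a smooth path, mollify $y$ in $x$, and add a term linear in $t$ to restore its final value $Y$. At fixed $h$, this preserves positivity and changes $\cE_h$ arbitrarily little. Theorem~\ref{thm:kmp} follows.

\section{Conclusion}
\label{sec:conc}

Fast fluctuations in these systems are governed by a distance, as anticipated in~\cite{jz}, but it is not the modified Wasserstein distance. Under (\ref{eq:sub}) it is the branched transport distance $B^{1/\gamma}$, and for the one-dimensional KMP model it is the length $\cL$. In both cases the action grows more slowly than $1/h$. The exponents (\ref{eq:exponents}) depend on $q$ as well as $p$. The geometry is therefore determined jointly by the mobility and the free energy, whereas these play separate roles in (\ref{eq:jz}).

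Several questions remain. We have characterised $\kappa$ but not computed it, and we do not know whether optimal droplets are travelling waves. Theorem~\ref{thm:main}(c) is a $\Gamma$-limit, and we have not proved convergence at a fixed final profile. We have also left open the other critical cases and the range $p>q+1+1/d$. This range includes the KMP model in $d\ge2$, where singular trajectories are known to occur at finite cost~\cite{heydecker}.

\appendix

\section{Optimal droplets}
\label{app:opt}

Call a droplet sequence \emph{optimal} if its energy tends to $\kappa$. A diagonal argument in (\ref{eq:kappa}) gives one, but only along some sequence $\eps_n$ and with no control of its shape. We now remove both restrictions.

Put $H=\kappa(\gamma-1)$. For a time interval $I$, define
\[
\cV(I)=\int_I\int\big(\kappa\gamma\,\uv\cdot j-e_\eps\big),
\]
where the inner integral covers the whole domain of the path. Maximising over $v$ shows that
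\begin{equation}
\kappa\gamma M\,\uv\cdot v-\kappa M^\alpha|v|^\gamma\le HM^\nu .
\label{eq:young}
\end{equation}
For $M=1$, equality holds only at $v=\uv$.

\begin{lemma}
\label{lem:tails}
An optimal droplet sequence has the following properties.
\begin{enumerate}
\item[(i)] Outside any fixed tube $\{|x-t\uv|<r\}$, the space-time integral of $\rho_n+|j_n|+h_n|\nabla\Pi(\rho_n)|+h_n\Pi(\rho_n)$ tends to zero.
\item[(ii)] $\cV_n(I)\to H|I|$ for every interval $I\subset[0,1]$.
\item[(iii)] If $\int e_n\,\dd x$ is bounded at times $t_n^-<t_n^+$, then $\limsup\int_{t_n^-}^{t_n^+}\int_{Q_*/2}g_{\eps_n}\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\tau$, the restriction to $[t_0,t_0+\tau]\times(t_0\uv+\tau Q_*)$ is a rescaled droplet sequence. Its limiting energy is at least $\kappa\tau$. Over a partition of $[0,1]$, these boxes exhaust the available energy $\kappa$. Hence $e_n\to\kappa\,\delta_{t\uv}\,\dd t$ weakly on $[0,1]\times Q_*$.

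Outside a tube, the energy and the mass both tend to zero. There we use the pointwise bound
\[
|j|+h|\nabla\Pi(\rho)|\le e_\eps+\eps^a\rho^p ,
\]
together with (\ref{eq:moment}) for $\beta=p$ on a fixed fine grid. Taking $\beta=q+1$ gives $h\iint\Pi(\rho)=O(\eps)$. This proves (i).

Let $\zeta(x)\in[0,1]$ be a smooth cut-off that is supported inside $Q_*$ and equals one on $Q_*/2$. Testing the continuity equation with $\zeta\,\uv\cdot x$ and using (i) gives $\int_I\int\uv\cdot j_n\to|I|$. This proves (ii).

For (iii), expanding $g_\eps$ gives
\[
\iint\zeta g_\eps=\iint\zeta e_\eps+\eps^{(b-a)/2}\left(\Big[\int\zeta f(\rho)\Big]_{t^-}^{t^+}-\iint f'(\rho)\,j\cdot\nabla\zeta\right).
\]
Up to a logarithm, $f$ grows like $\rho^{\max(1,q-p+2)}$. Since $(b-a)/2=1+d(q-p+1)>0$, we have $f\le C(1+\rho^\beta)$ for some $\beta$ with $0<d(\beta-1)<(b-a)/2$. The boundary terms therefore vanish in the limit, by (\ref{eq:moment}).

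Similarly, $\rho^pf'(\rho)^2\le C(1+\rho^\beta)$ for any $\beta>\max(p,2s)$, and we can choose such a $\beta$ with $d(\beta-1)<b$. The last term, with its prefactor, is at most
\[
C\Big(\iint e_\eps\Big)^{1/2}\Big(\eps^b\iint(1+\rho^\beta)\Big)^{1/2},
\]
which also tends to zero by (\ref{eq:moment}).
\end{proof}

The next lemma shows that a path with maximal $\cV$ consists of a single droplet.

\begin{lemma}
\label{lem:rigidity}
Let $\eps_n\to0$ and $L_n\to\infty$, and consider paths on $[0,1]\times L_nQ_*$. Suppose that, uniformly in time, their mass tends to one and their mass outside $L_nQ_*/2$ tends to zero. Suppose also that $\liminf\cV_n([0,1])\ge H$. Then their energy is eventually at most a constant $C_0=C_0(d,p,q)$. After translation and restriction to $Q_*$, a subsequence is an optimal droplet sequence.
\end{lemma}

\begin{proof}
By (\ref{eq:dual}), $\cV_n([0,1])\le C-\frac12\iint e_n$, which gives the energy bound.

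Tile $L_nQ_*$ by cubes with side between one and two. Fix $\eta>0$, and call a tile \emph{heavy} if its mass exceeds $\eta$ at some time. Passing to subsequences, choose points $x_n^1,x_n^2,\dots$ in heavy tiles, with mutual distances tending to infinity, for as long as this is possible. Heavy tiles eventually meet $L_nQ_*/2$, so Proposition~\ref{prop:lower} applies around each $x_n^i$. It gives limits $(\mu^i,v^i,\mathfrak e^i)$ on $\RR^d$, with masses $M_i\ge\eta$ and $\sum_iM_i\le1$. The selection therefore stops. All heavy tiles then lie within a bounded distance of the selected points.

Consider the tiles within distance $R$ of $x_n^i$. The local limits of $|j_n|$ and $e_n$ are finite measures. As $n\to\infty$ and then $R\to\infty$, the contribution of these tiles to $\cV_n$ is therefore at most
\begin{equation}
\cV^i:=\kappa\gamma\iint\uv\cdot v^i\,\dd\mu^i_t\,\dd t-\mathfrak e^i([0,1]\times\RR^d)
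\le H\int_0^1\sum_x\mu_t^i(\{x\})^\nu\,\dd t\le HM_i^\nu .
\label{eq:bubble}
\end{equation}
Here we used Proposition~\ref{prop:lower} and (\ref{eq:young}). By (\ref{eq:dual}), all remaining tiles contribute at most $C\eta^{\nu-1}+o(1)$. Thus
\[
H\le\sum_i\cV^i+C\eta^{\nu-1}\le H\max_iM_i^{\nu-1}+C\eta^{\nu-1}.
\]

For small $\eta$, one of the masses, say $M_1$, exceeds $1/2$. Now decrease $\eta$ and continue the selection, keeping the points already chosen. The largest mass remains $M_1$. Letting $\eta\to0$ shows that $M_1=1$, that there are no other limits, and that $\cV^1=H$. Equality in (\ref{eq:bubble}) forces $\mu^1_t$ to be a single atom with velocity $\uv$, and $\mathfrak e^1$ to have total mass $\kappa$. A fixed further translation gives $\mu^1_t=\delta_{t\uv}$.
\end{proof}

\begin{proposition}
\label{prop:opt}
Every sequence $\eps_n\to0$ has a subsequence that carries an optimal droplet sequence.

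Moreover, fix an optimal droplet sequence, an interval $I\subset[0,1]$ of positive length, and $\delta\in(0,1)$. Along a further subsequence, there are times $t_n\in I$, points $x_n=t_n\uv+o(1)$, and a fixed smooth compactly supported probability density $U$, such that
\[
\int e_n(t_n)\,\dd x\le C_0,\qquad
\Big\|\rho_n(t_n)-\eps_n^{-d}U\Big(\frac{\cdot-x_n}{\eps_n}\Big)\Big\|_{L^1(Q_*)}\le\delta .
\]
\end{proposition}

\begin{proof}
Start with any optimal sequence and any lengths $w_n\to0$. Divide $I$ into windows of length $w_n$ and a shorter remainder. By (\ref{eq:dual}), the remainder contributes at most $Cw_n$ to $\cV_n(I)$. By Lemma~\ref{lem:tails}(ii), some window $I_n$ then has $\cV_n(I_n)/w_n\ge H-o(1)$. Enlarge this window by the factor $1/w_n$ in space and time. The result satisfies the hypotheses of Lemma~\ref{lem:rigidity}, with parameter $\eps_n/w_n$.

Given any $\eps_k'\to0$, choose $n_k$ so large that $w=\eps_{n_k}/\eps_k'$ tends to zero. The enlarged paths have parameter $\eps_k'$, so Lemma~\ref{lem:rigidity} proves the first assertion.

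For the second assertion, we claim that there is an integer $T$ with the following property. For all large $n$, there are $t_n\in I$ and $x_n$ such that $\int e_n(t_n)\le C_0$ and such that $x_n+T\eps_nQ_*$ contains mass at least $1-\delta/4$ at time $t_n$. If not, choose for each $T$ an index $n_T$ at which the property fails, with $w=T\eps_{n_T}\to0$. The enlarged windows have parameter $1/T$. By Lemma~\ref{lem:rigidity}, along a subsequence they satisfy the mass condition at all times and the energy condition at some time. This is a contradiction, since enlargement does not change $\int e_\eps\,\dd x$.

The mass condition implies $x_n-t_n\uv\to0$. Consider $u_n(y)=\eps_n^d\rho_n(t_n,x_n+\eps_ny)$ on $TQ_*$. The mass and energy bounds imply that $u_n^s$ is bounded in $H^1$ and that $u_n$ is bounded in $L^p$. By Rellich's theorem, a subsequence of $u_n$ converges almost everywhere, and hence in $L^1$. The limit has mass between $1-\delta/4$ and $1$. Normalising and smoothing it gives $U$.
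\end{proof}

\section{Path construction}
\label{app:path}

\subsection{Gluing local paths}

Cutting off a density violates the continuity equation. We therefore cut off the external force that produces it, and let the density respond.

A \emph{move} consists of a path $(\bar\rho,\bar j)$ on a relatively open set $O\subset[t_0,t_1]\times\TT^d$, and a smooth function $0\le\chi\le1$ with compact support in $O$. Its \emph{cost} is $\iint_Og_\eps$, which is at most twice its energy. Let $U,U'\ge0$ vanish outside the initial and final time slices of $O$, respectively. The move \emph{takes $U$ to $U'$ with loss $\delta$} if
\begin{multline}
\|(\mathbf 1_O\bar\rho)(t_0)-U\|_1+\|(\chi\bar\rho)(t_1)-U'\|_1\\
+\iint\Big(\bar\rho|\partial_t\chi|+h\Pi(\bar\rho)|\nabla^2\chi|+|\bar j+h\nabla\Pi(\bar\rho)|\,|\nabla\chi|\Big)\le\delta .
\label{eq:loss}
\end{multline}
The scaling (\ref{eq:scale}) multiplies the loss by $M$.

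\begin{lemma}
\label{lem:glue}
Consider finitely many moves whose domains are disjoint, except possibly at their initial and final times. There is a path $(\rho,j)$ on $[0,1]\times\TT^d$, starting from $\rho_0$, for which $\cA_h$ is at most the sum of their costs. If one of the moves takes $U$ to $U'$ with loss $\delta$, then for $t_0\le t\le t_1$,
\[
\max\Big\{\int(\chi\bar\rho-\rho)_+(t),\ \int\big(U'-\rho(t_1)\big)_+\Big\}\le\int\big(U-\rho(t_0)\big)_++\delta .
\]
\end{lemma}

\begin{proof}
For each move, choose a smooth cut-off $0\le\zeta\le1$ that is compactly supported in $O$ and equals one near the support of $\chi$. Let $E$ be the sum over moves of $\zeta\,\bar\rho^{-p/2}(\bar j+h\nabla\Pi(\bar\rho))$. Choose $\Sigma\in C_c^\infty(0,\infty)$ with $0\le\Sigma(z)\le z^{p/2}$, and with equality at all values taken by $\bar\rho$ on the supports of the cut-offs. Solve
\begin{equation}
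\partial_t\rho=h\nabla^2\Pi(\rho)-\nabla\cdot\big(\Sigma(\rho)E\big),\qquad\rho(0)=\rho_0 .
\label{eq:control}
\end{equation}
Sufficiently small and sufficiently large constants solve this equation, so the comparison principle confines $\rho$ to a compact subset of $(0,\infty)$. The equation is uniformly parabolic there. It has a global solution, which is smooth on each time interval where $E$ is smooth~\cite[Chapter V]{lsu}. With $j=\Sigma(\rho)E-h\nabla\Pi(\rho)$ we have $g_\eps\le|E|^2/(2\eps^a)$, which proves the bound on $\cA_h$.

Near the support of $\chi$, the function $\bar\rho$ solves the same differential equation. Subtract the two equations and multiply by a smooth approximation of $\mathbf 1_{\Pi(\bar\rho)>\Pi(\rho)}$. In the limit, this gives Kato's inequality
\[
\partial_t(\bar\rho-\rho)_+\le h\nabla^2\big(\Pi(\bar\rho)-\Pi(\rho)\big)_+
-\nabla\cdot\Big(\mathbf 1_{\bar\rho>\rho}\big(\Sigma(\bar\rho)-\Sigma(\rho)\big)E\Big).
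\]
Where $\bar\rho>\rho$, both values of $\Sigma$ lie in $[0,\bar\rho^{p/2}]$. Testing with $\chi$ therefore shows that $\int\chi(\bar\rho-\rho)_+$ increases by at most the double integral in (\ref{eq:loss}). Since $(\chi\bar\rho-\rho)_+\le\chi(\bar\rho-\rho)_+\le(\mathbf 1_O\bar\rho-\rho)_+$, the claim follows.
\end{proof}

We call $\int(U-\rho)_+$ the \emph{deficit} of $U$. It is additive over profiles with disjoint supports. If the final profiles of some moves are used as the initial profiles of the next ones, the total deficit thus grows by at most the sum of the losses.

\subsection{Elementary moves}

The simplest move is \emph{translation}. Take the path (\ref{eq:rigid}) on a moving ball of radius $3r/2$, with $\chi=1$ on the concentric ball of radius $r$. Its cost per unit time is bounded as in (\ref{eq:rigidcost}). Its loss tends to zero with the background density $\delta$, so we may make it as small as we wish. The case $v=0$ holds a droplet at rest.

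\begin{lemma}[Reshaping]
\label{lem:reshape}
Let $\eps=1$ and $A\ge1$. Let $U,U'\ge0$ have equal mass and vanish outside a cube whose side lies in $[1/A,A]$. Suppose that their masses and total variations in $\RR^d$ are at most $A$. For $\tau\in[1/A,A]$ and $0<\delta<1/2$, there is a move of duration $\tau$ inside this cube that takes $U$ to $U'$ with loss $\delta$ and cost at most $C\delta^{-C}$. The constant depends only on $A,d,p,q$.
\end{lemma}

\begin{proof}
Contract both profiles slightly towards the centre, preserving mass, and mollify them. The bound on total variation gives smooth profiles $\tilde U,\tilde U'$ within $\delta/4$ of $U,U'$ in $L^1$. They are supported in a smaller cube at distance $c\delta$ from the boundary, and their $C^1$ norms are at most $C\delta^{-C}$.

Their difference has zero integral. Integrating in one coordinate at a time gives a smooth field $\bar j$, supported in the smaller cube, with $\nabla\cdot\bar j=(\tilde U-\tilde U')/\tau$ and $|\bar j|\le C\delta^{-C}$. Set
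\[
\bar\rho=c\delta^3+\tilde U+\frac t\tau(\tilde U'-\tilde U).
\]
The lower bound on $\bar\rho$ makes the cost at most $C\delta^{-C}$. Choose $\chi$ independent of time and equal to one on the smaller cube, with $|\nabla^2\chi|\le C\delta^{-2}$. Where $\chi$ varies, $\bar\rho=c\delta^3$ and $\bar j=0$. Thus (\ref{eq:loss}) holds if the constant in this background density is small enough.
\end{proof}

By (\ref{eq:scale}), a fixed reshaping on a length and time scale of order $\eps$ costs $O(\eps)$. Such moves can merge and split droplets.

\begin{lemma}[Condensation]
\label{lem:condense}
There is a constant $C$ such that, for each $\delta>0$ and all sufficiently small $\eps$, finitely many moves inside the unit cube take the constant density one to the droplet $\psi_{1,\eps}$ at its centre. They have disjoint domains, total duration $2$, total loss at most $\delta$ and total cost at most $C$. The same holds in the reverse direction.
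\end{lemma}

\begin{proof}
At level $k$ we use cubes of side $\ell_k=2^{-k}$ and droplets of mass $\ell_k^d$ and radius
\[
r_k=\eps\,\ell_k^{dq/(1+dq)},\qquad\text{so that}\qquad r_k/\ell_k=(h/\ell_k)^{1/(1+dq)} .
\]
Let $n$ be the largest level with $r_n\le\ell_n/100$. Then $n=O(\log(1/h))$ and $100\le\ell_n/r_n\le200$. First reshape the constant density in each cube of level $n$ into a droplet at its centre, in time $r_n$.

Now proceed through $k=n,\dots,1$. A cube of level $k-1$ with centre $x$ contains $2^d$ droplets, at the points $x+\ell_kz/2$ with $z\in\{-1,1\}^d$. Translate them to $x+2r_kz$ in time $\ell_k$. Each move stays in its own subcube. Then, in time $r_k$, reshape them into one droplet of level $k-1$, inside the cube of side $8r_k$ around $x$. This is possible because $r_k\le r_{k-1}\le2r_k$. All these steps together take time less than $2$. Hold the last droplet at rest for the remaining time, at bounded cost.

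By (\ref{eq:rigidcost}), the translations at level $k$ cost at most $C\ell_k^{-d}\ell_k^{d\alpha}\ell_k=C\ell_k^{\gamma-1}$ in total. This is summable over $k$.

Each reshaping at level $k$ comes from Lemma~\ref{lem:reshape}, with a fixed $A$, through the scaling $(M,\ell,\tau)=(\ell_k^d,r_k,r_k)$. Allow a loss $\delta/(n+2)$ per unit mass in each of the $n+1$ rounds, and the same total loss for all translations together. One round then costs at most
\[
C(n/\delta)^C\,\ell_k^{\gamma-1}(h/\ell_k)^{1/(1+dq)}\le C(n/\delta)^Ch^c,
\]
since $h\le\ell_k\le1$. The sum of these costs tends to zero. For the reverse direction, exchange the initial and final profiles in every step.
\end{proof}

\subsection{Polygonal curves}

A curve is \emph{polygonal} if $\mu_t=n^{-1}\sum_{i=1}^n\delta_{\omega_i(t)}$, with each $\omega_i$ continuous and piecewise affine. For any finite family of absolutely continuous curves $\omega_i$, the cost (\ref{eq:B}) with their own velocities is
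\begin{equation}
\frac1n\sum_{i=1}^n\int m_i(t)^{\alpha-1}|\dot\omega_i(t)|^\gamma\,\dd t,
\label{eq:finitecost}
\end{equation}
where $m_i(t)$ is the fraction of the curves located at $\omega_i(t)$.

\begin{lemma}
\label{lem:polygon}
Suppose that $\cB[\mu]<\infty$ and that the end points of $\mu$ have finite supports. Then $\mu$ is a uniform weak limit of polygonal curves whose costs have upper limit at most $\cB[\mu]$, and whose end points are supported in the same finite sets.
\end{lemma}

\begin{proof}
Choose an almost optimal $v$, and draw $n$ independent curves from the superposition measure $P$ of $(\mu,v)$. The empirical mass at an atom of $\mu_t$ has the mass of that atom as its mean, and $v=0$ almost everywhere off the atoms. Since $M^\alpha$ is concave, the expectation of (\ref{eq:finitecost}) is at most $\cB[\mu,v]$. For $\eta>0$, Markov's inequality shows that the cost is at most $\cB[\mu,v]+\eta$ with a probability bounded away from zero. The empirical measures on path space converge almost surely to $P$. We can thus fix a finite family with this cost bound that is as close to $\mu$ as we wish.

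Interpolate these curves linearly on a time grid of spacing $\tau$, with a uniformly random shift, keeping the two end times. As $\tau\to0$, the interpolants converge uniformly, and their derivatives converge in $L^\gamma$, uniformly in the shift.

Let $t$ be a density point of the set $\{\omega_i=\omega_k\}$. With probability tending to one, both grid points next to $t$ lie in this set. For small $\tau$, the two interpolants then agree at $t$. Hence, for almost every $t$, the new multiplicity is at least $m_i(t)$ with probability tending to one. Since $m_i^{\alpha-1}\le n^{1-\alpha}$, dominated convergence shows that the upper limit of the expected cost is at most (\ref{eq:finitecost}). It remains to choose a suitable shift.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Fix a tolerance and a sequence $h\to0$. It suffices to construct, along a subsequence, paths from $\rho_0$ that are close to $\mu$ and have action at most $\kappa\cB[\mu]$, both up to this tolerance. If $\mu_1$ has a density, we also need the final profile to be close to it in $L^1$. Since the sequence is arbitrary, such paths then exist for all small $h$. A diagonal argument and part (a) give the statement.

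\emph{The two ends.} Take $K$ large. Let $U_0,U_1$ be the piecewise constant averages of $\mu_0,\mu_1$ over dyadic cubes of side $2^{-K}$. Then $U_0$ is close to $\rho_0$ in $L^1$. Likewise $U_1$ is close to $\mu_1$ weakly, and in $L^1$ if $\mu_1$ has a density. In each cube of positive mass, apply Lemma~\ref{lem:condense}, scaled with $\ell=\tau=2^{-K}$ and the mass of that cube. This condenses $U_0$ into droplets at the atoms of $\mu_0^{(K)}$. The reverse moves produce $U_1$ from droplets at the atoms of $\mu_1^{(K)}$. Each stage takes time $2^{1-K}$, has arbitrarily small loss, and costs at most $C2^{-K(\gamma-1)}$ by (\ref{eq:tree}).

In the remaining time, follow the dyadic tree from $\mu_0^{(K)}$ to $\mu_0$, then a slightly accelerated copy of $\mu$, and then the tree from $\mu_1$ to $\mu_1^{(K)}$. For large $K$, this curve is uniformly close to $\mu$. Its cost is at most
\[
(1-2^{3-K})^{1-\gamma}\cB[\mu]+C2^{-K(\gamma-1)} .
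\]
Replace it by a polygonal curve, using Lemma~\ref{lem:polygon}. The masses at its ends change arbitrarily little, and the deficit increases by at most these changes.

Subdivide time at all changes of velocity, and at the finitely many times when distinct straight trajectories meet. In each open time step, finitely many droplets then move with constant masses and velocities, without meeting.

\emph{Junctions.} Fix $\eta>0$, small compared with every time step. Within time $\eta$ of the ends of a step, translate standard droplets of radius $\eps$ along the polygon. Droplets that meet at a junction have distinct velocities, so these moves are disjoint except within time $C\eps$ of the junction. During that time, use one reshaping in a cube of side $O(\eps)$ to turn the incoming droplets into the outgoing ones. The same move connects the polygon to the two end stages. These moves cost $O(\eta)+O(\eps)$, and the constant in $O(\eta)$ depends only on the polygon.

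\emph{Straight segments.} Consider a droplet of mass $M$ and velocity $v\ne0$ in a step $[t_0,t_0+\tau]$. On $[t_0+\eta,t_0+\tau-\eta]$, surround its trajectory by a thin tube of fixed radius, disjoint from those of the other droplets. Proposition~\ref{prop:opt}, a rotation and the scaling $(M,|v|\tau,\tau)$ provide an optimal droplet along this segment, for a subsequence of our values of $h$.

Apply the second part of that proposition twice, to obtain times
\[
t^-\in t_0+[2\eta,3\eta],\qquad t^+\in t_0+\tau-[2\eta,3\eta].
\]
At these times, the optimal droplet is within $\delta M$ in $L^1$ of fixed profiles at scale $\eps$, centred within $o(1)$ of the trajectory. Restrict it to the tube over $[t^-,t^+]$, with $\chi=1$ on the tube of half the radius. By Lemma~\ref{lem:tails}(i) and (iii), this move has loss at most $2\delta M+o(1)$ and cost at most
\[
\kappa M^\alpha|v|^\gamma\tau+o(1).
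\]

To enter this move, translate the standard droplet from its position at time $t_0+\eta$ to the required centre, arriving at time $t^--\eps$. Then reshape it in time $\eps$. Leave the move in the same way. The translations stay in the tube and have bounded speed, so the additional cost is $O(\eta)+O(\eps)$.

If $v=0$, reshape the droplet to radius $R\eps$, hold it at rest, and reshape it back. By (\ref{eq:rigidcost}), this costs $O(R^{-b})+O(\eps)$.

\emph{Assembly.} Choose first $K$, then the polygon, then $\eta$ and the tubes, and then $R$, $\delta$ and the other losses. Finally let $h\to0$. Only finitely many subsequences have been extracted. The total cost is at most $\kappa\cB[\mu]$ plus an arbitrarily small error, and the total loss is arbitrarily small.

Lemma~\ref{lem:glue} gives a path from $\rho_0$ with at most this action. At every time, the sum of the profiles $\chi\bar\rho$ of the active moves has mass close to one, is weakly close to $\mu_t$, and has small deficit. Since $\rho(t)$ has mass one, it is close to this sum in $L^1$. In the same way, $\rho(1)$ is close to $U_1$ in $L^1$. This completes the proof. \qed

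\end{document}
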